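\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage[unicode,colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Div}{div}
\providecommand{\arxiv}[1]{\href{http://arxiv.org/abs/#1}{arXiv:#1}}

\begin{document}

\title[Invariant curves and forms of small weight]{On invariant curves and automorphic forms of small weight for fake projective planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

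\begin{abstract}
Let $S$ be a fake projective plane with at least $9$ automorphisms. It is known that the cubic root of its canonical bundle and the square of this root have no cohomology, even after a twist by an invariant torsion line bundle. This note gives a short elementary proof. It rests on the observation that the intersection number of two invariant curves without common components is a sum of lengths of orbits. No fixed point formula, linearization or quotient surface is needed.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\subsection{Overview}
A \emph{fake projective plane} is a smooth complex projective surface $S$ with $K_S$ ample, $K_S^2=9$ and $p_g=q=0$. The first example is due to D.~Mumford \cite{Mumford}, and the complete list to G.~Prasad, S.-K.~Yeung \cite{PY} and D.~Cartwright, T.~Steger \cite{CS,CScode}. Each such surface is a quotient of the complex ball, so sections of its line bundles are automorphic forms.

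Put $\deg L:=\frac13K_S\cdot L$ for $L\in\Pic S$; this is an integer. In degrees $\geq4$ the number of sections is given by Riemann--Roch and Kodaira vanishing. In degrees $1$ and $2$, the \emph{small weights}, the Euler characteristic is zero, but Kodaira's theorem does not apply. S.~Galkin, L.~Katzarkov, A.~Mellit and E.~Shinder \cite{GKMS} conjectured that, when $K_S$ is divisible by $3$, a suitable cubic root $\OO_S(1)$ of $\omega_S$ and its square have no cohomology at all. Then $\OO_S,\OO_S(-1),\OO_S(-2)$ is an exceptional collection, as on the projective plane.

Our subject is the following result in this direction. A line bundle is called \emph{invariant} if its isomorphism class is fixed by $A:=\Aut S$.

\begin{theorem*}
Let $S$ be a fake projective plane with $|A|\geq9$, and let $L$ be an invariant line bundle of degree $1$ or $2$. Then $H^i(S,L)=0$ for all $i$.
\end{theorem*}

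For $i=0$ and $L=\OO_S(2)\otimes\varepsilon$, with $\varepsilon$ an invariant torsion line bundle, this is the main theorem of S.~Galkin, I.~Karzhemanov and E.~Shinder \cite[Theorem 5.3]{GKS}. The formulation above is equivalent to theirs. Only the proof is new.

\subsection{Plan of the note}
Section~\ref{section:pre} collects standard facts and shows that $A$ has no fixed point. In Section~\ref{section:curves} we prove that no irreducible curve of degree $1$ or $2$ is invariant. The theorem is deduced in Section~\ref{section:vanishing}.

\subsection{The method, and its relation to earlier work}
Several proofs are available, for all or some of these surfaces.

In \cite{GKMS} (for $|A|=21$) and in \cite{GKS} (in general) one linearizes the line bundles and determines the representations on their sections by the holomorphic Lefschetz formula. The input is J.~Keum's description \cite{Keum08} of the fixed points and their local weights. In \cite{GKS} one also uses the computer-assisted answer to the question of which lattices lift to $SU(2,1)$; this is how the Heisenberg group appears for $|A|=9$. The second proof in \cite{GKS} relies in addition on a theorem about forms of canonical weight, which is neither used nor reproved here.

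Keum \cite{Keum17} works on resolutions of cyclic quotients of $S$, and for $|A|=21$ with an elliptic fibration on one of them. C.-J.~Lai and S.-K.~Yeung \cite{LY} go through the possible genera, singularities and fixed points of an invariant curve. They use the Schwarz lemma and the arithmetic fact that $S$ has no totally geodesic curves, as do G.~Di~Brino and L.~Di~Cerbo \cite{DD}. These papers also contain results for smaller groups of automorphisms, which we do not recover.

We take three things from this literature. The use of the three-dimensional space of sections in degree $4$, together with the parity of $|A|$, comes from \cite{GKMS}. The passage from a section to an invariant curve, in Section~\ref{section:vanishing}, appears in \cite{Keum17,LY,DD}. The absence of pointwise fixed curves is proved in \cite{Keum08}; we include the standard curvature argument for it.

The difference lies in how an invariant curve $C$ is excluded. The group acts on the rational functions with poles along $C$, with no choice of linearization. The zeros of an eigenfunction cut out a union of orbits on $C$, and this restricts the order of the pole so severely that Riemann--Roch gives a contradiction. Splitting an intersection into orbits is a classical device for invariant plane curves (see \cite{Yoshida} for a recent instance), and it occurs for curves of degree $3$ on fake projective planes in the addendum to \cite{Yeung}. I have not found it applied to the present problem. We never need the genus or singularities of $C$, the number of fixed points, or their weights. From the classification, the proof of the theorem uses only the list of groups $A$.

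\section{Degrees, automorphisms and orbits}
\label{section:pre}

Let $S$ be a fake projective plane. Then $\Pic S=H^2(S,\Z)$ has rank one, and by Poincar\'e duality it is generated modulo torsion by an ample class of square $1$. Hence the degree is an integer, $L\cdot M=\deg L\cdot\deg M$, and a line bundle is ample exactly when its degree is positive. Every curve has positive degree, and $\deg K_S=3$. For $n=\deg L$, Riemann--Roch and Kodaira vanishing give
\begin{equation}\label{eq:RR}
\chi(L)=\frac{(n-1)(n-2)}{2},\qquad\text{and}\qquad h^0(L)=\chi(L)\ \text{ if } n\geq4 .
\end{equation}

We quote two further facts.
\begin{itemize}
\item The universal cover of $S$ is the complex ball \cite{Yau}. Thus $S$ has a K\"ahler metric of negative holomorphic bisectional curvature.
\item The group $A$ is trivial, $\Z/3$, $(\Z/3)^2$, or the non-abelian group $G_{21}$ of order $21$ \cite{PY,CS,CScode}.
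\end{itemize}

From now on $|A|\geq9$, so $A=(\Z/3)^2$ or $A=G_{21}$. Both groups are non-cyclic and of odd order. The dimension of an irreducible representation divides the order of the group, so \emph{every two-dimensional representation of $A$ is a sum of two characters}.

\begin{lemma}\label{lemma:fixed}
No element $a\neq1$ of $A$ fixes a curve pointwise, and no point of $S$ is fixed by all of $A$.
\end{lemma}

\begin{proof}
A finite group acts linearly in suitable coordinates near a fixed point. So a curve component $F$ of the fixed locus of $a$ is smooth, and $T_S|_F=T_F\oplus N$ splits into eigenbundles of $a$. Here $N$ is the normal bundle, of degree $F^2>0$. But curvature decreases in holomorphic subbundles, so every line subbundle of $T_S|_F$ has negative degree, a contradiction.

If $A$ fixes a point $x$, it acts on $T_xS$ as a sum of two characters. An element in the kernel of the first character fixes a curve through $x$ pointwise. Hence this character is injective and $A$ is cyclic, which is false.
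\end{proof}

Consequently the orbits of $(\Z/3)^2$ on $S$ have length $3$ or $9$, and those of $G_{21}$ have length $3$, $7$ or $21$.

\section{Invariant curves of small degree: counting orbits}
\label{section:curves}

Let $C\subset S$ be an $A$-invariant irreducible curve of degree $d$. We regard
\[
V_k:=H^0(S,\OO_S(kC))\subset\C(S)
\]
as the space of rational functions that are regular outside $C$ and have a pole of order at most $k$ along $C$. The group $A$ acts on $V_k$ by substitution. An \emph{eigenfunction} is a non-zero function that spans an $A$-invariant line.

\begin{lemma}\label{lemma:count}
If an eigenfunction $f$ has polar divisor $kC$, then $kd^2$ is a sum of lengths of $A$-orbits, with repetitions allowed.
\end{lemma}

\begin{proof}
Write $\Div f=Z_f-kC$. The effective divisor $Z_f$ is invariant and does not contain $C$. Its local intersection numbers with $C$ are constant along orbits, and they add up to $Z_f\cdot C=kC^2=kd^2$.
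\end{proof}

\begin{proposition}\label{prop:curves}
There is no $A$-invariant irreducible curve of degree $1$ or $2$ on $S$.
\end{proposition}

\begin{proof}
Suppose that $C$ is such a curve, so that $d\in\{1,2\}$.

\emph{The case $A=(\Z/3)^2$.} Since $A$ is abelian, $V_5$ is spanned by eigenfunctions. By \eqref{eq:RR} we have $V_5\neq V_4$, so one of them has polar divisor $5C$. By Lemma~\ref{lemma:count}, $3$ divides $5d^2$, a contradiction.

\emph{The case $A=G_{21}$.} The space $V:=V_{4/d}$ has dimension $3$ by \eqref{eq:RR}, and it contains the constants. An invariant complement to the constants is a sum of two characters. So $V$ has a basis $1,f,g$ of eigenfunctions.

Let $kC$ be the polar divisor of any non-constant eigenfunction in $V$. Then $1\leq k\leq 4/d$, so $kd^2\in\{1,2,3,4\}$ if $d=1$, and $kd^2\in\{4,8\}$ if $d=2$. None of the numbers $1,2,4,8$ is a sum of $3$'s and $7$'s. Lemma~\ref{lemma:count} therefore gives:
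\begin{equation}\label{eq:three}
\text{$d=1$, and every non-constant eigenfunction in $V$ has polar divisor $3C$.}
\end{equation}

In particular $\Div(f/g)=Z_f-Z_g$, and $f/g$ restricts to a non-zero rational function $u$ on $C$. On the normalization of $C$ it has at most $Z_g\cdot C=3$ poles, counted with multiplicity. So, unless $u$ is constant, it takes each value at most three times.

Let $\sigma\in A$ have order $7$. It lies in the commutator subgroup, so it fixes $f$ and $g$, and $u$ is constant on its orbits. By Lemma~\ref{lemma:fixed}, a general orbit of $\sigma$ on $C$ has seven points. Hence $u$ is a constant $\lambda\neq0$.

The eigenfunction $f/g$ thus equals a non-zero constant on the invariant curve $C$, so its character is trivial. That is, $f$ and $g$ have the same character. Then
\[
f-\lambda g=g\cdot(f/g-\lambda)
\]
is a non-constant eigenfunction in $V$ with a pole of order at most $2$ along $C$. This contradicts \eqref{eq:three}.
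\end{proof}

\section{Automorphic forms of small weight: proof of vanishing}
\label{section:vanishing}

\begin{theorem}\label{theorem:main}
Let $S$ be a fake projective plane with at least $9$ automorphisms, and let $L$ be an invariant line bundle of degree $1$ or $2$. Then $H^i(S,L)=0$ for all $i$.
\end{theorem}

\begin{proof}
Suppose that $H^0(S,L)\neq0$. Replacing $L$ by its square if necessary, we may assume that $\deg L=2$. Then $h^0(L^{\otimes2})=3$ by \eqref{eq:RR}.

We claim that $h^0(L)\leq2$. Otherwise $s\cdot H^0(S,L)=H^0(S,L^{\otimes2})$ for every non-zero section $s$ of $L$. Every point of $S$ is a zero of some such $s$, so all sections of $L^{\otimes2}$ would vanish identically, which is absurd.

Thus the linear system $|L|$ is a point or a projective line, and $A$ acts on it by projective transformations. A subgroup of odd order in $PGL_2(\C)$ is cyclic, so $A$ fixes some divisor $D\in|L|$. This divisor has at most two irreducible components, and each is invariant because $|A|$ is odd. They have degree at most $2$, contrary to Proposition~\ref{prop:curves}. Hence $H^0(S,L)=0$.

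Now let $L$ be any bundle as in the statement. The bundle $\omega_S\otimes L^{-1}$ is also invariant of degree $1$ or $2$, so $H^2(S,L)=0$ by Serre duality. Finally $H^1(S,L)=0$, because $\chi(L)=0$ by \eqref{eq:RR}.
\end{proof}

To recover the statement in the notation of \cite{GKS}, recall how $\OO_S(1)$ is defined. For these surfaces $\Pic S$ has no $3$-torsion \cite{CScode}, so $\omega_S$ has exactly one cubic root $\OO_S(1)$. Being unique, it is invariant.

\begin{corollary}
For every invariant torsion line bundle $\varepsilon$ and all $i$,
\[
H^i(S,\OO_S(1)\otimes\varepsilon)=H^i(S,\OO_S(2)\otimes\varepsilon)=0 .
\]
In particular, $\OO_S,\OO_S(-1),\OO_S(-2)$ is an exceptional collection.
\end{corollary}

\begin{proof}
The vanishing is Theorem~\ref{theorem:main}. Together with $p_g=q=0$, the case $\varepsilon=\OO_S$ is the definition of exceptionality for this collection.
\end{proof}

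\begin{remark}
For $A=(\Z/3)^2$, the non-linearizability of $\OO_S(1)$ is an input in \cite{GKS}. Here it comes out as a by-product. The first case of Proposition~\ref{prop:curves} works for any $d$, and shows that the degree of an invariant irreducible curve is divisible by $3$. Any other irreducible curve has $3$ or $9$ translates, so every invariant divisor has degree divisible by $3$. If $\OO_S(1)$ were $A$-linearizable, an eigenvector in $H^0(S,\OO_S(4))$ would define an invariant divisor of degree $4$.
\end{remark}

\end{document}
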